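\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\title{Local convergence rates for estimating multivariate\\ Gaussian location mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kiefer--Wolfowitz nonparametric maximum likelihood estimator (NPMLE) is the standard estimator of a Gaussian location mixture. Its global Hellinger rate necessarily depends on the tails of the mixing distribution. Han, Mart\'inez Le\'on and Qian recently showed that, in one dimension, its squared Hellinger risk on a unit interval is $O((\log n)^5/n)$ with no tail condition. We prove that such local adaptation holds in every dimension $d$, and we find the exact rate. Uniformly over all mixing distributions, the risk on a ball of radius $R\ge\sqrt{\log n}\,\log\log n$ is $O(R^d(\log n)^{d/2}/n)$. A matching minimax lower bound holds whenever $R^d\le n^{1-\gamma}$ for a fixed $\gamma>0$. The upper bound holds on all regions simultaneously, and it survives arbitrary corruption of the data beyond a polylogarithmic distance from the region. We deduce nearly parametric rates in the supremum norm, and error bounds for individual empirical Bayes estimates, without any assumption on the mixing distribution.
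\end{abstract}

\section{Introduction}

Let $\phi$ be the standard normal density on $\R^d$. For a finite signed measure $H$, write
\[
f_H(x):=\int\phi(x-\theta)\,dH(\theta).
\]
Given observations $X_1,\dots,X_n$, the nonparametric maximum likelihood estimator (NPMLE) of Kiefer and Wolfowitz \cite{KW} is $\hat f:=f_{\hat G}$, where
\[
\hat G\in\operatorname*{argmax}_{G}\ \frac1n\sum_{i=1}^n\log f_G(X_i)
\]
and $G$ ranges over all probability measures on $\R^d$. It has no tuning parameters and underlies much of empirical Bayes methodology; see \cite{Lindsay,JZ,SG}.

Suppose that the data are drawn from $f_0=f_{G_0}$. For a Borel set $S$, let
\[
h^2(\hat f,f_0;S):=\int_S\Big(\sqrt{\hat f}-\sqrt{f_0}\Big)^2 .
\]
Most of the literature concerns $S=\R^d$. For sub-Gaussian $G_0$, the work \cite{GvdV,Zhang,SG} led to the rate $(\log n)^{d+1}/n$. This was recently improved to $(\log n)^d/n$ by Hundrieser and Manole \cite{HM} for $d=1$ and by Wang and Li \cite{WL} for general $d$, matching the lower bound in \cite{KG}. Such results need tail conditions. If $G_0$ only has a bounded $p$th moment, the minimax rate is $n^{-p/(p+d)}$ up to logarithms \cite{KG}. With no condition at all, no estimator is uniformly consistent.

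These slow rates come from regions with few observations. They leave open whether such regions also damage the NPMLE elsewhere. This matters in applications, since an empirical Bayes estimate uses $\hat f$ only near one observation. Han, Mart\'inez Le\'on and Qian \cite{HMQ} (henceforth HMQ) asked whether the NPMLE has a local guarantee that is uniform over all $G_0$. They answered the question for one-dimensional Gaussian and Poisson mixtures. In the Gaussian case they proved, for intervals $I$ of length $|I|\ge1$,
\begin{equation}\label{hmq}
c\min\Big(\frac{|I|}{n},1\Big)\le\inf_{\tilde G}\sup_{G_0}\E h^2(f_{\tilde G},f_0;I)
\le\sup_{G_0}\E h^2(\hat f,f_0;I)\le C\,\frac{|I|(\log n)^5}{n}.
\end{equation}
They left the logarithmic gap open, and expected that the lower bound could be improved. To our knowledge, no analogue of \eqref{hmq} is known for $d\ge2$.

This paper settles the question in every dimension, and closes the logarithmic gap above a polylogarithmic scale. Throughout, $n\ge16$ and
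\[
A:=\sqrt{\log n},\qquad r:=\sqrt{\log n}\,\log\log n,\qquad S^t:=\{x:\dist(x,S)\le t\}.
\]
Our main result, Theorem \ref{main}, shows that with high probability
\begin{equation}\label{intro}
h^2(\hat f,f_0;S)\le C\,\frac{(\log n)^{d/2}}{n}\,|S^r|\qquad\text{for all $S$ simultaneously},
\end{equation}
where $|S^r|$ is the volume of $S^r$ and $C$ does not depend on $G_0$. Theorem \ref{lower} shows that \eqref{intro} is minimax optimal up to a constant on balls of radius $R$ with $r\le R\le n^{(1-\gamma)/d}$. For $d=1$, the correct factor in \eqref{hmq} is therefore $\sqrt{\log n}$ on intervals of these lengths. On unit intervals we improve $(\log n)^5$ to $\log n\,\log\log n$.

Theorem \ref{main} also shows that \eqref{intro} uses the model only near $S$. The observations farther than $Cr(\log n)^2$ from $S$ may be arbitrary, even if they form most of the sample (Corollary \ref{local}). We further prove that $\sup_x|\hat f(x)^{1/2}-f_0(x)^{1/2}|$ is of order at most $n^{-1/2}$ up to logarithms, and we bound the error of each estimated posterior mean (Theorem \ref{point}). Corollary \ref{lp} gives nearly parametric rates in $L_2$ and $L_1$.

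The idea of comparing $\hat G$ with a local perturbation of itself is due to HMQ. They also identified the main obstacle, which is that localizing a mixing measure differs from localizing its density. We control this difference in any dimension by an inequality for complex translates of Gaussian mixtures (Proposition \ref{comm}). We avoid the logarithmic loss of covering arguments by a smoothing argument (Theorem \ref{emp}).

Sections \ref{sec:emp} and \ref{sec:weights} state these two tools. Section \ref{sec:main} contains the main results, and Section \ref{sec:disc} discusses them. The theorems are proved in Section \ref{sec:proofs} and the analytic results in Section \ref{sec:tech}. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line. We write $|\cdot|$ for the Euclidean norm and $|\cdot|_1$ for the $\ell_1$ norm. The order of a multi-index $\alpha$ is $|\alpha|$.

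\section{Empirical processes indexed by finite dimensional spaces}\label{sec:emp}

Let $X_1,\dots,X_n$ be independent random elements of a measurable space. Let $P_n$ be their empirical distribution and $P_0$ the average of their laws. For $y\in\R^m$, put
\[
\ell(y):=\sqrt{1+|y|^2}-1=\frac{|y|^2}{1+\sqrt{1+|y|^2}}.
\]

\begin{theorem}\label{emp}
Let $V$ be a linear space of bounded measurable $\R^m$-valued functions, of dimension at most $k$. Let $\Psi:\R^m\to\R$ be twice continuously differentiable with $\Psi(0)=0$. Suppose that $|\Psi|$, $|\nabla\Psi|$ and $\|\nabla^2\Psi\|_{\rm op}$ are bounded by $M\ge1$. For every $\eta\in(0,1]$ and $x\ge0$, with probability at least $1-2e^{-x}$,
\[
(P_0-P_n)\Psi(u)\le\eta\,P_0\ell(u)+C_{M,\eta}\,\frac{k+x}{n}\qquad\text{for all }u\in V.
\]
The constant depends only on $M$ and $\eta$.
\end{theorem}

The bound has no logarithmic factor, and it requires no comparison between different norms on $V$. We need this because our spaces will consist of polynomials divided by $f_0$, and $f_0$ can vary by a power of $n$ on the relevant sets. The proof uses PAC-Bayesian smoothing, a technique applied to least squares and to random quadratic forms in \cite{AC,Oliveira}.

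\section{Weighted inequalities for Gaussian mixtures}\label{sec:weights}

We replace the indicator of $S$ by a slowly varying weight. Call a smooth integrable function $w:\R^d\to(0,1]$ \emph{$L$-regular} if
\[
|\partial^\alpha w|\le L^{-|\alpha|}\,w\qquad\text{for every multi-index }\alpha.
\]
Such a function equals its Taylor series everywhere. For $L\ge A$, this and the convexity of the exponential give
\begin{equation}\label{slow}
\Big|\frac{w(\theta)}{w(x)}-1\Big|\le e^{|\theta-x|_1/L}-1\le\frac AL\,e^{|\theta-x|_1/A}.
\end{equation}

\begin{lemma}\label{weights}
There is $K=K(d)\ge1$ with the following property. If $L>0$ and $S$ is nonempty with $|S^L|<\infty$, then there is an $L$-regular $w$ such that
\[
w\ge1/K\ \text{ on }S,\qquad w(x)\le\exp\Big(-\sqrt{\dist(x,S)/(KL)}\Big),\qquad\int w\le C|S^L|.
\]
\end{lemma}

The next lemma says that, up to an error of order $1/n$, a mixture at $x$ only involves parameters within distance of order $A$ from $x$.

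\begin{lemma}\label{moment}
If $\Gamma$ is a nonnegative measure of mass at most $2$, then for all $x$,
\begin{align}
\int e^{2|\theta-x|_1/A}\phi(x-\theta)\,d\Gamma(\theta)&\le C\big(f_\Gamma(x)+1/n\big),\label{mom}\\
|\nabla f_\Gamma(x)|^2&\le CA^2f_\Gamma(x)\big(f_\Gamma(x)+1/n\big).\label{grad}
\end{align}
\end{lemma}

For two probability measures $G_0$ and $G$, we use the notation
\begin{equation}\label{notation}
\Delta:=G_0-G,\qquad g:=f_{G_0}-f_G,\qquad s:=f_{G_0}+f_G,\qquad\sigma:=s+1/n.
\end{equation}
The function $g$ extends to an entire function on $\mathbb C^d$. We write $w\Delta$ for the measure with density $w$ with respect to $\Delta$. The following result compares $f_{w\Delta}$ with $wf_\Delta=wg$.

\begin{proposition}\label{comm}
There is $c_0=c_0(d)\in(0,1]$ such that the following holds with $\rho:=c_0/r$. Let $w$ be $L$-regular with $L\ge2/\rho$, let $G_0$ and $G$ be arbitrary, and put
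\[
\mathcal E:=\int\frac{wg^2}{\sigma}+\frac1n\int w.
\]
Then
\begin{align}
\int|g(x+z)|^2\,\frac{w(x)}{\sigma(x)}\,dx&\le C\mathcal E\qquad\text{for all $z\in\mathbb C^d$ with }\max_j|z_j|\le\rho,\label{shift}\\
\int\frac{(f_{w\Delta}-wg)^2}{w\sigma}&\le C\Big(\frac rL\Big)^2\mathcal E.\label{commeq}
\end{align}
\end{proposition}

In one dimension, HMQ control the same kind of discrepancy by a functional inequality in the spirit of the derivative bounds of Jiang and Zhang \cite{JZ} and of Chen and Wu \cite{CW}. Inequality \eqref{shift} controls derivatives of all orders at once.

Finally, mixtures are essentially polynomials on cubes of side $A$. Approximations of this type are standard in entropy calculations for mixtures \cite{GvdV,Zhang,SG}.

\begin{lemma}\label{poly}
Let $Q$ be an axis-parallel cube with side $A$ and center $x_Q$. Let $H$ be a finite signed measure with $d|H|(\theta)\le e^{|\theta-x_Q|_1/A}\,d\Gamma(\theta)$, where $\Gamma$ has mass at most $2$. Then there is a real polynomial $p$ of degree at most $C\log n$ with $\sup_Q|f_H-p|\le n^{-2}$.
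\end{lemma}

\section{Local accuracy of the NPMLE}\label{sec:main}

We assume that $X_1,\dots,X_n$ are independent and that the average $P_0$ of their laws has density $f_0=f_{G_0}$, for an arbitrary probability measure $G_0$. This covers i.i.d.\ sampling from $f_0$. It also covers the compound model $X_i\sim N(\theta_i,I)$, where $G_0$ is the empirical distribution of the fixed vectors $\theta_i$.

For $\varepsilon\ge0$, we call $\hat f=f_{\hat G}$ an \emph{$\varepsilon$-NPMLE} for points $Y_1,\dots,Y_n$ if $\hat G$ is a probability measure and
\[
\frac1n\sum_{i=1}^n\log\hat f(Y_i)\ge\sup_G\frac1n\sum_{i=1}^n\log f_G(Y_i)-\varepsilon .
\]
The points $Y_i$ represent a possibly corrupted copy of the sample. The basic case is $Y_i=X_i$ and $\varepsilon=0$.

\begin{theorem}\label{main}
Fix $d\ge1$ and $\tau\ge1$. There is an event $\Omega$, determined by $X_1,\dots,X_n$ and of probability at least $1-n^{-\tau}$, on which the following holds. For every nonempty Borel set $S$, all $Y_1,\dots,Y_n\in\R^d$, every $\varepsilon\ge0$ and every $\varepsilon$-NPMLE $\hat f$ for $Y_1,\dots,Y_n$,
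\begin{equation}\label{maineq}
h^2(\hat f,f_0;S)\le C_{d,\tau}\Bigg\{\frac{(\log n)^{d/2}}{n}|S^r|+\frac1n\sum_{i:Y_i\ne X_i}\big[v_S(X_i)+v_S(Y_i)\big]+\varepsilon\Bigg\},
\end{equation}
where $v_S(x):=\exp\big(-c\sqrt{\dist(x,S)/r}\big)$.
\end{theorem}

Taking $\tau=1$, and using $h^2\le2$ outside $\Omega$, gives a risk bound.

\begin{corollary}\label{ball}
Let $\hat f$ be any measurable choice of NPMLE for $X_1,\dots,X_n$. For every ball $B$ of radius $R>0$,
\[
\sup_{G_0}\E h^2(\hat f,f_0;B)\le C\,\frac{(R+r)^d(\log n)^{d/2}}{n}.
\]
\end{corollary}

The sum in \eqref{maineq} shows that each corrupted observation costs $O(1/n)$, and much less when it is far from $S$.

\begin{corollary}\label{local}
Let $D:=Cr(\log n)^2$ with $C$ large enough. On $\Omega$, the sum in \eqref{maineq} can be dropped provided $Y_i=X_i$ whenever one of these two points lies in $S^D$. In particular, let $Y_1,\dots,Y_n$ be i.i.d.\ from any distribution whose restriction to $S^D$ has density $f_0$. Then, with probability at least $1-n^{-\tau}$, every NPMLE $\hat f$ for $Y_1,\dots,Y_n$ satisfies
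\[
h^2(\hat f,f_0;S)\le C_{d,\tau}(\log n)^{d/2}|S^r|/n.
\]
\end{corollary}

Because Theorem \ref{main} holds on all sets at once, it also controls other global losses.

\begin{corollary}\label{lp}
On $\Omega$, every NPMLE $\hat f$ for $X_1,\dots,X_n$ satisfies
\[
\int(\hat f-f_0)^2\le C_{d,\tau}\frac{(\log n\,\log\log n)^d}{n}.
\]
If $\int|\theta|^p\,dG_0\le M$ for some $p>d$, the same bound holds for $(\int|\hat f-f_0|)^2$, with a constant that also depends on $p$ and $M$.
\end{corollary}

The second bound is polynomially smaller than the minimax squared Hellinger rate of the same moment class. It therefore cannot be obtained by bounding the $L_1$ distance by the global Hellinger distance.

We next turn to pointwise errors. By Tweedie's formula, the posterior means of the $i$th location under $G_0$ and under $\hat G$ are
\[
\theta_i^*:=X_i+\frac{\nabla f_0(X_i)}{f_0(X_i)},\qquad\hat\theta_i:=X_i+\frac{\nabla\hat f(X_i)}{\hat f(X_i)}.
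\]

\begin{theorem}\label{point}
Let $\Lambda:=(\log n)^{3d/2}(\log\log n)^{2d}$. On $\Omega$, every NPMLE $\hat f$ for $X_1,\dots,X_n$ satisfies
\begin{align}
\sup_{x\in\R^d}\Big(\sqrt{\hat f(x)}-\sqrt{f_0(x)}\Big)^2&\le C_{d,\tau}\frac{\Lambda}{n},\label{sup}\\
|\hat\theta_i-\theta_i^*|^2&\le C_{d,\tau}\frac{r^2\Lambda}{nf_0(X_i)}\qquad\text{for every }i.\label{eb}
\end{align}
\end{theorem}

Thus the error of each empirical Bayes estimate is controlled by the local sample size $nf_0(X_i)$, whatever the prior does elsewhere.

Our last result shows that Corollary \ref{ball} is sharp for $r\le R\le n^{(1-\gamma)/d}$.

\begin{theorem}[Minimax lower bound]\label{lower}
Fix $\gamma\in(0,1)$. Let $n\ge n_0(d,\gamma)$, and let $B$ be a ball of radius $R$ with $1\le R\le n^{(1-\gamma)/d}$. Under i.i.d.\ sampling from $f_0$,
\[
\inf_{\tilde f}\sup_{G_0}\E h^2(\tilde f,f_0;B)\ge c_{d,\gamma}\frac{R^d(\log n)^{d/2}}{n}.
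\]
The infimum is over all nonnegative estimators, which may depend on $B$.
\end{theorem}

\section{Summary and Discussion}\label{sec:disc}

\subsection{The key proof idea}

We compare the likelihood of $\hat G$ with that of a normalized version of $\hat G+tw(G_0-\hat G)$, where $w$ is a regular weight and $t$ is a small constant. If multiplication by $w$ commuted with Gaussian convolution, the population gain from this move would dominate the $w$-weighted squared Hellinger error. By Proposition \ref{comm}, the failure to commute costs only a small fraction of the gain once $L$ is a large multiple of $r$.

On a cube of side $A$, the functions involved are close to a linear space of dimension $O(A^{2d})$. By Theorem \ref{emp}, the stochastic error is then $O(A^{2d}/n)$ per cube, or $O(A^d/n)$ per unit volume. The linear space does not depend on $w$, so one event serves for all sets $S$.

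\subsection{What is not settled}

For $1\le R<r$, Corollary \ref{ball} and Theorem \ref{lower} differ by a factor of order $(r/R)^d$. We do not know the exact risk of the NPMLE on such small balls. Likewise, we do not claim that the logarithmic factors in Corollary \ref{lp} and Theorem \ref{point} are optimal. The minimax squared $L_2$ rate is $(\log n)^{d/2}/n$ \cite{KG}, and our results do not decide whether the NPMLE attains it. The proofs use the Gaussian kernel, and we have not treated the Poisson model of HMQ.

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{emp}}

The function $\ell$ is even, convex and $1$-Lipschitz, and it satisfies
\begin{equation}\label{ell}
\min(1,|y|^2)\le3\ell(y),\qquad\ell(y+y')\le2\ell(y)+2\ell(y').
\end{equation}
Put $N(u):=nP_0\ell(u)$ and $Z(u):=n(P_0-P_n)\Psi(u)$. The functions with $N(u)=0$ form a finite dimensional subspace, and almost surely they all vanish at every $X_i$. Passing to a complement, we may assume that $N(u)>0$ for $u\neq0$. We may also assume that $\dim V=k\ge1$.

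The set $\mathcal K:=\{N\le k\}$ is then a symmetric convex body. Let $\|\cdot\|$ be the norm with unit ball $\mathcal K$. By convexity, $\|u\|\le1+N(u)/k$. Set $\lambda:=\eta/(12M^2)$ and $\beta:=\lambda\eta/2$. Since $e^y\le1+y+y^2$ for $y\le1$, and $\Psi^2\le3M^2\ell$,
\[
\E\exp\big(\lambda Z(u)-3M^2\lambda^2N(u)\big)\le1\qquad\text{for each }u\in V.
\]
Moreover $\int_Ve^{-\beta k\|u\|}du=|\mathcal K|\,k!/(\beta k)^k\le|\mathcal K|\beta^{-k}$. By Fubini's theorem and Markov's inequality, with probability at least $1-e^{-x}$,
\[
\frac1{|\mathcal K|}\int_V\exp\big(\lambda Z(u')-3M^2\lambda^2N(u')-\beta k\|u'\|\big)\,du'\le e^x\beta^{-k}.
\]
Let $\xi$ be uniform on $\mathcal K$. Given $u\in V$, restrict the integral to $u+\mathcal K$ and apply Jensen's inequality. We have $N(u+\xi)\le2N(u)+2k$ and $k\|u+\xi\|\le N(u)+2k$. Hence, for all $u$ simultaneously,
\begin{equation}\label{smooth}
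\E_\xi Z(u+\xi)\le\Big(6M^2\lambda+\frac\beta\lambda\Big)N(u)+C_{M,\eta}(k+x)=\eta N(u)+C_{M,\eta}(k+x).
\end{equation}

It remains to remove the smoothing. We have
\[
|\Psi(y+y')+\Psi(y-y')-2\Psi(y)|\le4M\min(1,|y'|^2).
\]
Since $\xi$ is symmetric, it follows that
\[
|\E_\xi Z(u+\xi)-Z(u)|\le2Mn(P_0+P_n)F,\qquad F(\cdot):=\E_\xi\min\big(1,|\xi(\cdot)|^2\big).
\]
The function $F$ does not depend on $u$ and takes values in $[0,1]$. By \eqref{ell}, $nP_0F\le3k$. Therefore $\E e^{nP_nF}\le e^{3(e-1)k}$, and $nP_nF\le6k+x$ with probability at least $1-e^{-x}$. Together with \eqref{smooth}, this proves the theorem. \qed

\subsection{Proof of Theorem \ref{main}}

We prove a weighted version first. In this subsection and the next two, $C$ may also depend on $\tau$, except in Step 1.

\begin{proposition}\label{weighted}
There is $C_*=C_*(d)\ge2/c_0$ such that the following holds with $L:=C_*r$. On an event $\Omega$ of probability at least $1-n^{-\tau}$, for every $L$-regular $w$ and all $Y_i$, $\varepsilon$ and $\hat f$ as in Theorem \ref{main},
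\[
\int w\,\frac{(\hat f-f_0)^2}{\hat f+f_0}\le C\mathcal R,\qquad
\mathcal R:=\frac{A^d}{n}\int w+\frac1n\sum_{i:Y_i\ne X_i}[w(X_i)+w(Y_i)]+\varepsilon .
\]
\end{proposition}

\begin{proof}
In Steps 1--3, $G$ is an arbitrary probability measure, $w$ is an arbitrary $L$-regular weight, and we use the notation \eqref{notation}.

\medskip\noindent\emph{Step 1: the localization error.}
Partition $\R^d$ into a grid of cubes $Q$ with side $A$ and centers $x_Q$. Define $\bar w:=w(x_Q)$ on $Q$. By \eqref{slow}, $|w/\bar w-1|\le C/C_*$, so $w/2\le\bar w\le2w$ when $C_*$ is large. Define the function $b$ and the numbers $I_g$, $I_b$ by
\[
f_{w\Delta}=\bar w\,(g+b),\qquad I_g:=\int\frac{\bar wg^2}{s}\le2,\qquad I_b:=\int\frac{\bar wb^2}{s}.
\]
On $Q$ we have $b=f_{H_Q}$, where $H_Q:=(w/w(x_Q)-1)\Delta$. The Cauchy--Schwarz inequality, \eqref{slow} and \eqref{mom} with $\Gamma=G_0+G$ give
\[
b^2\le CC_*^{-2}s\sigma .
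\]
On $\{s<1/n\}$, this yields $b^2/s\le CC_*^{-2}/n$. On $\{s\ge1/n\}$, we use $1/s\le2/\sigma$, the identity $\bar wb=(f_{w\Delta}-wg)+(w-\bar w)g$, and \eqref{commeq}. Together these give $I_b\le CC_*^{-2}(I_g+n^{-1}\int\bar w)$. We now fix $C_*$ so large that
\begin{equation}\label{bsmall}
|b|\le\frac\sigma6,\qquad I_b\le\frac1{20}\Big(I_g+\frac1n\int\bar w\Big).
\end{equation}

\medskip\noindent\emph{Step 2: a bounded minorant of the log likelihood ratio.}
Let $T:=\{f_0\ge1/n\}$. On $T$ we have $\sigma\le2s$, and so $|b|\le s/3$. With $t:=1/100$, define
\[
\psi_0:=\frac{2(g+b)}{s}-\frac{b^2}{s^2},\qquad\psi:=(\psi_0-t\psi_0^2)\one_T.
\]
When $b=0$, $\psi_0$ equals $4f_0/(f_0+f_G)-2$. This is the bounded ratio used in global analyses of maximum likelihood over convex classes \cite{vdG,KKG}. On $T$ we have $|\psi_0|\le3$ and $\psi_0^2\le10(g^2+b^2)/s^2$. In particular $|\psi|\le4$.

We claim that $(g+b)/f_G\ge\psi_0$ on $T$. Indeed,
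\[
\frac{g+b}{f_G}-\frac{2(g+b)}{s}=\frac{g(g+b)}{sf_G}.
\]
If the right side is negative, then $|g|\le|b|\le s/3$, so $f_G=(s-g)/2\ge s/3$. Since $g(g+b)\ge-b^2/4$, the right side is then at least $-b^2/s^2$. This proves the claim. As $\bar w\le1$, and $\log(1+y)\ge y-y^2$ for $|y|\le1/2$, we obtain
\begin{equation}\label{minor}
\log\Big(1+t\bar w\,\frac{g+b}{f_G}\Big)\ge t\bar w\psi\qquad\text{on }T.
\end{equation}

Next we show that
\begin{equation}\label{drift}
f_0\psi-(g+b)\ge\frac25\,\frac{g^2}{s}-\frac{2b^2}{s}-\frac3n\qquad\text{on }\R^d.
\end{equation}
Since $2f_0=s+g$, the left side equals $g(g+b)/s-J$, where
\[
J=\begin{cases}f_0b^2/s^2+tf_0\psi_0^2&\text{on }T,\\ 2f_0(g+b)/s&\text{off }T.\end{cases}
\]
On $T$, $J\le b^2/s+(g^2+b^2)/(10s)$. Off $T$, $J\le2f_0+(f_0^2+b^2)/s\le3/n+b^2/s$. Now \eqref{drift} follows from $g(g+b)\ge(g^2-b^2)/2$.

\medskip\noindent\emph{Step 3: the event $\Omega$.}
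We construct $\Omega$ so that, for all $Q$, $G$ and $w$,
\begin{align}
nP_n(Q\setminus T)&\le CA^{2d},\label{count}\\
(P_0-P_n)(\psi\one_Q)&\le\frac1{10}\int_Q\frac{g^2+b^2}{s}+\frac{CA^{2d}}n.\label{cube}
\end{align}

The count in \eqref{count} is a sum of independent indicators with mean $m_Q\le A^d$, and $\sum_Qm_Q\le n$. The probability that some count is at least $j$ is therefore at most
\[
\sum_Q\frac{m_Q^j}{j!}\le n\Big(\frac{eA^d}{j}\Big)^j.
\]
Because $A^{2d}\ge\log n$, this is at most $n^{-\tau}/2$ for $j=\lceil CA^{2d}\rceil$ with $C$ large.

Inequality \eqref{cube} is trivial unless $Q$ meets $T$. If $x\in T$, then
\[
1/n\le\phi(0)\big[G_0\{\theta:|\theta-x|\le2A\}+n^{-2}\big].
\]
As $\phi(0)\le1/2$, every cube meeting $T$ has $G_0(Q^{2A})\ge1/n$. The sets $Q^{2A}$ have bounded overlap, so there are at most $Cn$ such cubes.

Fix one of them, and let $u=(u_1,u_2):=(g,b)\one_{Q\cap T}/f_0$. On $Q\cap T$ we have $s/f_0=2-u_1$, and hence
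\[
\psi_0=4y_1-2+2y_2-y_2^2,\qquad y_1:=\frac1{2-u_1},\quad y_2:=\frac{u_2}{2-u_1}.
\]
Here $u_1\le1$ and $|y_2|\le1/3$. Choose a smooth cutoff $\chi_1$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[3/2,\infty)$. Choose a smooth cutoff $\chi_2$ equal to $1$ on $[-1/3,1/3]$ and to $0$ off $[-1,1]$. Regard
\[
\Psi(u):=\chi_1(u_1)\chi_2(y_2)(\psi_0-t\psi_0^2)
\]
as a function on $\R^2$, equal to zero for $u_1\ge3/2$. On the set $\{u_1\le3/2,\ |y_2|\le1\}$, the functions $y_1,y_2$ and their first two derivatives in $u$ are bounded. So $\Psi$ satisfies the hypotheses of Theorem \ref{emp} with an absolute constant $M$, and $\psi\one_Q=\Psi(u)$. Also $s/f_0\le2(1+\sqrt{1+|u|^2})$ on $Q\cap T$, which gives
\[
P_0\ell(u)\le2\int_Q\frac{g^2+b^2}{s}.
\]

Let $V_Q$ consist of the functions $(p_1,p_2)\one_{Q\cap T}/f_0$, where $p_1,p_2$ are polynomials of the degree allowed in Lemma \ref{poly}. This space does not depend on $G$ or $w$, and its dimension is at most $C(\log n)^d=CA^{2d}$. By \eqref{slow}, Lemma \ref{poly} applies to both $\Delta$ and $H_Q$. Thus $u$ is uniformly within $2/n$ of an element of $V_Q$. Replacing $u$ by this element changes $\Psi(u)$ and $\ell(u)$ by at most $C/n$. Apply Theorem \ref{emp} with $\eta=1/20$ and $x=C\log n$, and take a union bound over the cubes. This gives \eqref{cube} with probability at least $1-n^{-\tau}/2$.

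\medskip\noindent\emph{Step 4: the likelihood comparison.}
Work on $\Omega$ and take $G=\hat G$. Let $\mathcal B:=\{i:Y_i\ne X_i\text{ or }X_i\notin T\}$, and define
\[
G':=\hat G+tw\Delta+\frac{t}{n\phi(0)}\sum_{i\in\mathcal B}\bar w(Y_i)\,\delta_{Y_i}.
\]
This is a nonzero nonnegative measure because $tw<1$. Since $\int w\,d\Delta=\int f_{w\Delta}$, its mass is
\[
m'=1+t\int\bar w(g+b)+\frac{t}{n\phi(0)}\sum_{i\in\mathcal B}\bar w(Y_i).
\]
Comparing $\hat G$ with the probability measure $G'/m'$ gives
\begin{equation}\label{basic}
\frac1n\sum_{i=1}^n\log\frac{f_{G'}(Y_i)}{\hat f(Y_i)}\le\varepsilon+\log m'\le\varepsilon+m'-1.
\end{equation}
For $i\notin\mathcal B$, the $i$th logarithm is at least $t(\bar w\psi)(X_i)$ by \eqref{minor}. For $i\in\mathcal B$, the added atom and the bound $|b|\le\sigma/6$ give, at the point $Y_i$,
\[
f_{G'}\ge\hat f+t\bar w\,(g+b+1/n)\ge(1-2t\bar w)\hat f.
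\]
So the $i$th logarithm is then at least $-4t\bar w(Y_i)$. Dividing \eqref{basic} by $t$ and using $|\psi|\le4$, we get
\[
P_n(\bar w\psi)-\int\bar w(g+b)\le\frac\varepsilon t+\frac Cn\sum_{i\in\mathcal B}[\bar w(X_i)+\bar w(Y_i)]\le C\mathcal R.
\]
The last step uses \eqref{count} and the identity $A^{2d}\sum_Qw(x_Q)=A^d\int\bar w$.

Now multiply \eqref{cube} by $w(x_Q)$, sum over $Q$, and add the result to the last display. This gives
\[
P_0(\bar w\psi)-\int\bar w(g+b)\le\tfrac1{10}(I_g+I_b)+C\mathcal R.
\]
By \eqref{drift}, the left side is at least $\frac25I_g-2I_b-\frac3n\int\bar w$. With \eqref{bsmall}, we conclude that
\[
\big(\tfrac25-\tfrac1{10}-\tfrac{21}{200}\big)I_g\le C\mathcal R.
\]
Since $w\le2\bar w$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $|S^r|<\infty$. The set $S^L$ is covered by a bounded number of translates of $S^r$, so $|S^L|\le C|S^r|$. Apply Proposition \ref{weighted} to the weight of Lemma \ref{weights}, and use $(\sqrt a-\sqrt{a'})^2\le(a-a')^2/(a+a')$.
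\end{proof}

\subsection{Proofs of Corollaries \ref{local} and \ref{lp}}

\begin{proof}[Proof of Corollary \ref{local}]
If the constant in $D$ is large, then $v_S\le1/n$ off $S^D$. The sum in \eqref{maineq} is then at most $2$, and it is absorbed by the first term. For the second statement, put $X_i:=Y_i$ if $Y_i\in S^D$. Otherwise draw $X_i$ independently from $f_0$ conditioned on the complement of $S^D$. Then the $X_i$ are i.i.d.\ with density $f_0$, and the first statement applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lp}]
Let $I_j:=j+[0,1)^d$ for $j\in\mathbb Z^d$, and take $G=\hat G$ in \eqref{notation}. On $\Omega$,
\[
\sup_jh^2(\hat f,f_0;I_j)\le\kappa:=CA^dr^d/n=C(\log n\,\log\log n)^d/n.
\]
We have $g^2\le2s(\hat f^{1/2}-f_0^{1/2})^2$. Also $\sum_j\sup_{x\in I_j}\phi(x-\theta)\le C$ for all $\theta$. Hence $\int g^2\le2\kappa\sum_j\sup_{I_j}s\le C\kappa$.

Next, $g_+\le2f_0^{1/2}|f_0^{1/2}-\hat f^{1/2}|$. Two applications of the Cauchy--Schwarz inequality give
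\[
\int|g|=2\int g_+\le4\sqrt\kappa\sum_j\sqrt{P_0(I_j)}
\le4\sqrt\kappa\,\Big(\sum_j(1+|j|)^pP_0(I_j)\Big)^{1/2}\Big(\sum_j(1+|j|)^{-p}\Big)^{1/2}.
\]
The last two sums are bounded in terms of $d$, $p$ and $M$.
\end{proof}

\subsection{Proof of Theorem \ref{point}}

Fix $x_0$, take $G=\hat G$, and let $w$ be the weight of Lemma \ref{weights} for $S=\{x_0\}$ and $L=C_*r$. Proposition \ref{weighted} gives $\mathcal E\le CA^dr^d/n$. By \eqref{grad}, $|\nabla\log(w/\sigma)|\le CA$. Since $\rho A\le1$, it follows that $w/\sigma\ge c/\sigma(x_0)$ on $x_0+[-\rho,\rho]^d$.

Monomials are orthogonal on the polydisc of radius $\rho$. Expanding $g$ around $x_0$ and then applying \eqref{shift} with $z=iy$, we obtain
\begin{equation}\label{nik}
\begin{split}
g(x_0)^2+\rho^2|\nabla g(x_0)|^2&\le C\rho^{-2d}\int_{[-\rho,\rho]^d}\int_{x_0+[-\rho,\rho]^d}|g(x+iy)|^2\,dx\,dy\\
&\le C\rho^{-d}\sigma(x_0)\,\mathcal E\le C\sigma(x_0)\frac\Lambda n.
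\end{split}
\end{equation}
Considering $s\ge1/n$ and $s<1/n$ separately shows that $(\hat f^{1/2}-f_0^{1/2})^2\le2g^2/\sigma+1/n$. This proves \eqref{sup}.

For \eqref{eb}, differentiate the log likelihood at $\hat G$ in the direction of $\delta_{X_i}$. This gives $n^{-1}\sum_j\phi(X_j-X_i)/\hat f(X_j)\le1$, and so $\hat f(X_i)\ge\phi(0)/n$. From here on, all functions are evaluated at $X_i$. By \eqref{grad}, $|\nabla\hat f|/\hat f\le CA$.

If $nf_0<\Lambda$, then \eqref{grad} also gives
\[
|\hat\theta_i-\theta_i^*|^2\le CA^2\Big(1+\frac1{nf_0}\Big)\le\frac{CA^2\Lambda}{nf_0}.
\]
If $nf_0\ge\Lambda$, then $\sigma\le Cf_0$ by \eqref{sup}. In this case \eqref{eb} follows from \eqref{nik} and the identity
\[
\hat\theta_i-\theta_i^*=\frac g{f_0}\,\frac{\nabla\hat f}{\hat f}-\frac{\nabla g}{f_0}.
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{lower}}

Constants here may depend on $\gamma$. By translation we assume that $B$ is centered at the origin. It contains the centered cube $Q_0$ of side $D_0:=2R/\sqrt d$. Consider the frequencies
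\[
\xi_k:=2\pi k/D_0,\qquad k\in\{1,\dots,\lfloor c_1RA\rfloor\}^d,
\]
where $c_1$ is small enough that $|\xi_k|^2\le(\gamma/4)\log n$. For large $n$, their number $N$ is of order $(RA)^d$.

Let $\nu:=1+R^{-2}\le2$. For a sign vector $\eta\in\{-1,1\}^N$, put
\[
W_\eta(\theta):=\sum_k\eta_ke^{\nu|\xi_k|^2/2}\sin(\nu\xi_k\cdot\theta),\qquad U_\eta(x):=\sum_k\eta_k\sin(\xi_k\cdot x).
\]
Let $\pi_0$ and $\bar f$ be the densities of $N(0,R^2I)$ and $N(0,(1+R^2)I)$. Under the prior $\pi_0$, the posterior of $\theta$ given $x$ is $N(x/\nu,I/\nu)$. So the posterior mean of $W_\eta$ is $U_\eta(x)$. With $a:=c_2/\sqrt n$ and $c_2\in(0,1]$, it follows that
\[
f_\eta:=\phi*\big[\pi_0(1+aW_\eta)\big]=\bar f\,(1+aU_\eta).
\]

The coefficients of $W_\eta$ are at most $n^{\gamma/4}$ in absolute value. In each coordinate, $W_\eta$ has period $D_0/\nu\le2n$, and its Lipschitz constant is at most $Cn^2$. Apply Hoeffding's inequality to uniformly random signs, with a union bound over a grid of mesh $n^{-2}$ in one period cell. For at least half of all $\eta$, and all large $n$, we get
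\[
a\sup|W_\eta|\le Cn^{\gamma/4-1/2}\sqrt{N\log n}\le Cn^{-\gamma/4}A^{1+d/2}\le\tfrac12.
\]
For these $\eta$, the function $\pi_0(1+aW_\eta)$ is a probability density, because $W_\eta$ is odd. Also $|aU_\eta|\le1/2$. A Hamming ball of radius $N/4$ has at most $2^Ne^{-N/8}$ points. We can therefore select at least $e^{N/8}/2$ of these vectors with pairwise Hamming distances at least $N/4$.

The functions $\sin(\xi_k\cdot x)$ are orthogonal on $Q_0$, each with mean square $1/2$. Further, $\bar f\ge cD_0^{-d}$ on $Q_0$, and $\sum_{j\in\mathbb Z^d}\bar f(x+D_0j)\le CD_0^{-d}$ for all $x$. For distinct selected vectors $\eta,\eta'$, these facts give
\[
h^2(f_\eta,f_{\eta'};B)\ge\frac{a^2}6\int_{Q_0}\bar f\,(U_\eta-U_{\eta'})^2\ge ca^2N,
\qquad n\,{\rm KL}(f_\eta\|\bar f)\le na^2\int\bar fU_\eta^2\le Cc_2^2N.
\]
Choose $c_2$ with $Cc_2^2\le1/32$. Since $N\to\infty$, Fano's inequality (see \cite[Chapter 2]{Tsybakov}) bounds the minimax risk from below by $ca^2N$. This is of order $R^dA^d/n$. \qed

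\section{Additional technical results and proofs}\label{sec:tech}

We write $\mathcal Fu(\xi):=\int e^{-i\xi\cdot x}u(x)\,dx$ for the Fourier transform.

\begin{proof}[Proof of Lemma \ref{weights}]
We use the classical infinite product of Ingham \cite{Ingham},
\[
\chi(y):=\prod_{l=1}^d\prod_{j\ge1}\frac{\sin(j^{-3/2}y_l)}{j^{-3/2}y_l}.
\]
It is the characteristic function of a symmetric, compactly supported probability measure $\mu$. The factors with $j\le(|y_l|/2)^{2/3}$ are at most $1/2$ in absolute value. So $|\chi(y)|\le Ce^{-c|y|^{2/3}}$.

The probability density $\kappa:=\chi^2/\int\chi^2$ has a compactly supported Fourier transform. Take a Schwartz function $k_0$ with $\mathcal Fk_0=1$ on a sufficiently large ball, and put $k_l:=\chi\,\partial_lk_0$. Then $\mathcal Fk_l=\mu*(i\xi_l\mathcal Fk_0)$ equals $i\xi_l$ on the support of $\mathcal F\kappa$. Hence $\partial_l\kappa=k_l*\kappa$.

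The function $E(y):=e^{\sqrt{|y|}}$ is submultiplicative. Put
\[
C_1:=\max\Big(1,\max_l\int|k_l|E\Big),\qquad a_+:=\int\kappa E,\qquad a_-:=\int\kappa/E,\qquad K:=\frac{C_1a_+}{a_-}.
\]
Iterating the convolution identity gives $\int|\partial^\alpha\kappa|E\le C_1^{|\alpha|}a_+$. Now define
\[
v(x):=\exp\Big(-\sqrt{\dist(x,S)/(KL)}\Big),\qquad w(x):=\frac1{a_+}\int v(x-KLy)\kappa(y)\,dy.
\]
Since $v(x)/E(y)\le v(x-KLy)\le v(x)E(y)$, we have $(a_-/a_+)v\le w\le v$. For $\alpha\ne0$ we also have
\[
|\partial^\alpha w|\le\Big(\frac{C_1}{KL}\Big)^{|\alpha|}v\le L^{-|\alpha|}w.
\]
Finally, a maximal $L$-separated subset $\{x_j\}$ of $S$ has at most $C|S^L|/L^d$ points. Also $v(x)\le e\sum_j\exp(-\sqrt{|x-x_j|/(KL)})$. Integrating gives $\int w\le C|S^L|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{moment}]
If $|u|\le2A$, then $e^{2|u|_1/A}\le C$. If $|u|>2A$, then $e^{2|u|_1/A}\phi(u)\le Ce^{-|u|^2/4}\le C/n$. This proves \eqref{mom}. By the Cauchy--Schwarz inequality,
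\[
|\nabla f_\Gamma(x)|^2\le f_\Gamma(x)\int|\theta-x|^2\phi(x-\theta)\,d\Gamma(\theta).
\]
Since $|u|^2\le A^2e^{2|u|_1/A}$, \eqref{grad} follows from \eqref{mom}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comm}]
Let $\omega:=w/\sigma$, and let $\|\cdot\|_\omega$ be the norm of $L_2(\omega(x)\,dx)$. By \eqref{grad}, we can choose $\lambda=C_2A$, with $C_2=C_2(d)\ge3$, such that $|\nabla\log\omega|\le\lambda$. Put $m:=\lambda^2$, so that $2\le\log m\le C\log\log n$. Choose $c_0$ small enough that
\[
\rho\le\frac1{\lambda\log m}.
\]
We approximate translation by $z$ with a Fourier multiplier that is bounded on $L_2(\omega)$.

\medskip\noindent\emph{The multiplier.}
Define
\[
q(\zeta):=1-\exp\Big(-\frac m{\cosh(\zeta/\lambda)}\Big).
\]
This function is holomorphic on a neighborhood of the strip $|\operatorname{Im}\zeta|\le\lambda$. In the strip, $\operatorname{Re}\cosh(\zeta/\lambda)\ge\frac14e^{|\operatorname{Re}\zeta|/\lambda}$, because $\cos1>1/2$. Also $|1-e^{-y}|\le\min(2,|y|)$ when $\operatorname{Re}y\ge0$. Hence
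\[
|q(\zeta)|\le4\min\big(1,me^{-|\operatorname{Re}\zeta|/\lambda}\big)
\le4\big(me^{-|\operatorname{Re}\zeta|/\lambda}\big)^{1/\log m}\le4e\cdot e^{-\rho|\operatorname{Re}\zeta|}.
\]
For $\max_j|z_j|\le\rho$, the function
\[
M_z(\zeta):=\prod_{j=1}^de^{iz_j\zeta_j}q(\zeta_j)
\]
is therefore bounded by $(4e^2)^d$ on the tube $\max_j|\operatorname{Im}\zeta_j|\le\lambda$. It also decays exponentially there, by the first bound on $q$ and because $\rho\le1/(2\lambda)$. Let $\mathcal M$ be convolution with the inverse Fourier transform $k$ of $M_z$.

\medskip\noindent\emph{Boundedness on $L_2(\omega)$.}
We use exponential conjugation, as in Combes and Thomas \cite{CT}. Let $y\in\R^d$ with $|y|\le\lambda$. Shifting contours shows that $e^{y\cdot x}k(x)$ has Fourier transform $M_z(\xi+iy)$. By Plancherel's theorem,
\[
\|e^{y\cdot x}\mathcal Mu\|_2\le C\|e^{y\cdot x}u\|_2
\]
for all compactly supported $u\in L_2$.

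Let $I_j:=(j+[0,1)^d)/\lambda$ for $j\in\mathbb Z^d$. Taking $y=\lambda(j-j')/|j-j'|$, or $y=0$ if $j=j'$, gives
\[
\|\one_{I_j}\mathcal M(\one_{I_{j'}}g)\|_2\le Ce^{-|j-j'|}\|\one_{I_{j'}}g\|_2.
\]
Since $|\nabla\log\omega|\le\lambda$, we have $\sup_{I_j}\sqrt\omega\le Ce^{|j-j'|/2}\inf_{I_{j'}}\sqrt\omega$. Consequently
\[
\|\one_{I_j}\mathcal Mg\|_\omega\le C\sum_{j'}e^{-|j-j'|/2}\|\one_{I_{j'}}g\|_\omega.
\]
Young's inequality on $\mathbb Z^d$ now yields $\|\mathcal Mg\|_\omega\le C\|g\|_\omega$.

\medskip\noindent\emph{Proof of \eqref{shift}.}
On the real line, $0\le q\le1$. For $|\xi|\le\lambda$ we have $1-\prod_jq(\xi_j)\le de^{-m/2}$, because $\cosh1<2$. So for every $\xi\in\R^d$,
\[
\Big(1-\prod_jq(\xi_j)\Big)e^{-|\xi|^2/4}\le de^{-\lambda^2/4}\le\frac dn.
\]
Since $|\mathcal Fg(\xi)|\le2e^{-|\xi|^2/2}$, Fourier inversion gives
\[
|g(x+z)-\mathcal Mg(x)|\le\frac Cn\int e^{|\xi|_1-|\xi|^2/4}\,d\xi\le\frac Cn.
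\]
As $\int\omega\le n\int w$, we obtain $\|g(\cdot+z)\|_\omega^2\le C\|g\|_\omega^2+Cn^{-1}\int w$. This is \eqref{shift}.

\medskip\noindent\emph{Proof of \eqref{commeq}.}
Expand $w(\theta)$ in its Taylor series around $x$. The series is dominated by $w(x)e^{|\theta-x|_1/L}$, so we may integrate term by term:
\[
f_{w\Delta}(x)-w(x)g(x)=\sum_{\alpha\ne0}\partial^\alpha w(x)\,m_\alpha(x),\qquad
m_\alpha(x):=\frac1{\alpha!}\int(\theta-x)^\alpha\phi(x-\theta)\,d\Delta(\theta).
\]
Writing $z\cdot z=\sum_jz_j^2$, the generating function of the $m_\alpha$ is
\[
\sum_\alpha m_\alpha(x)z^\alpha=\int e^{z\cdot(\theta-x)}\phi(x-\theta)\,d\Delta(\theta)=e^{z\cdot z/2}g(x+z).
\]
Cauchy's formula on the torus $|z_1|=\dots=|z_d|=\rho$, Minkowski's inequality and \eqref{shift} give $\|m_\alpha\|_\omega\le C\rho^{-|\alpha|}\sqrt{\mathcal E}$. Since $w$ is $L$-regular and $\rho L\ge2$,
\[
\Big\|\frac{f_{w\Delta}-wg}{w}\Big\|_\omega\le C\sqrt{\mathcal E}\sum_{\alpha\ne0}(\rho L)^{-|\alpha|}\le\frac{C\sqrt{\mathcal E}}{\rho L}.
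\]
Squaring proves \eqref{commeq}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{poly}]
Let $z=x+iy$ lie in the polydisc of radius $A$ around $x_Q$. Then $|y|^2\le d\log n$ and $|x-x_Q|_1\le dA$. By \eqref{mom},
\[
|f_H(z)|\le e^{|y|^2/2}\int\phi(x-\theta)\,d|H|(\theta)\le Cn^{d/2}.
\]
By Cauchy's estimates, the term of index $\alpha$ in the Taylor series of $f_H$ at $x_Q$ is at most $Cn^{d/2}2^{-|\alpha|}$ in absolute value on $Q$. The terms with $|\alpha|>j$ therefore sum to at most $Cn^{d/2}2^{-j/2}$. This is at most $n^{-2}$ for $j=\lceil C\log n\rceil$ with $C$ large.
\end{proof}

\end{document}
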